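\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\begin{center}
{\Large\bf Reconstructing the CP--Violating Higgs Sector\\[1mm]
from Third Generation Fermion Pairs\\[1mm]
with Unpolarized Muon Beams}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that beam polarization is not needed for a complete determination of
the CP property of mixed neutral Higgs bosons at a muon collider. Four
final--spin observables of $\mu^+\mu^-\to\tau^+\tau^-,\,t\bar t$, free of the
$\gamma/Z$ background, form a $2\times2$ matrix $R(s)$. For two resonances with
arbitrary dispersive and absorptive mixing, $R^{-1}$ is quadratic in $s$. Three
energies then give the Higgs--exchange amplitude in closed form, up to a
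constant rotation or reflection of the muon couplings, while two energies do
not suffice. In the $\tau$ mode with lepton--universal couplings no ambiguity
remains: $4N-5$ energies fix the amplitude for any number $N$ of Higgs bosons.
In the minimal supersymmetric standard model (MSSM) with a constant complex
mass matrix, seven energies in the $\tau$ mode determine the whole $3\times3$
matrix, and five energies in the top mode decide whether it violates CP. We
also derive an exact sum rule that relates the integrated CP--odd spin
correlations to the scalar--pseudoscalar mixing.
\end{abstract}

\section{Introduction}

The discovery of a Higgs boson at 125 GeV has left open whether further
neutral scalars exist and whether their interactions respect CP. In the MSSM,
complex soft parameters mix the CP--even and CP--odd Higgs fields through
squark loops \cite{EXCP}. The two heavy states are typically close in mass, so
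the mixing can be resonantly enhanced and has to be described by a
non--Hermitian mass matrix \cite{Pil,ELP,CKLZ}.

A muon collider can scan such resonances in the $s$ channel \cite{BBGH}. Their
CP nature is reflected in the dependence on the beam polarizations and in the
spins of the decay products \cite{Early}. Asakawa, Choi and Lee \cite{ACL}
classified twenty observables of $\mu^+\mu^-\to f\bar f$, built from the
polarizations of both beams and the helicities of the final fermions. From
their CP parities and from numerical examples with three Breit--Wigner
resonances, they concluded that this set determines the CP property of the
Higgs bosons completely. They gave no inversion formula or uniqueness proof.
Only two of their Higgs--dependent observables survive for unpolarized beams.

Later work included the off--diagonal absorptive parts of the propagator and
the transverse $\tau$ and top spin correlations \cite{ELP,CKLZ}. It also
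treated general couplings \cite{HKO} and neutralino final states \cite{DKP}
with polarized muons. The unpolarized line shape was found to discriminate
between particular MSSM scenarios \cite{BBP}. Recent studies use the $t\bar t$
spin density matrix to probe CP--mixed scalars \cite{Tomo}. These analyses
proceed from a model to its observables. Quantum process tomography does invert
the data, but in its general form it uses sixteen beam--polarization settings
\cite{QPT}.

In this paper we solve the inverse problem for \emph{unpolarized} beams. At one
energy, averaging over the muon spins destroys half of the information in the
Higgs--exchange amplitude. We show that the energy dependence restores it. The
price is a measurement of transverse final--spin correlations at a few
energies. The four observables that we use are known \cite{ELP,CKLZ}, and our
main tool, the uniqueness of spectral factorization, is classical
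\cite{Factor}. To our knowledge the reconstruction, the necessary and
sufficient CP tests and the sum rule are new.

Section~\ref{sec:mixing} specifies the Higgs sector.
Section~\ref{sec:production} derives the observables and two analytic
properties of the amplitude. The results are stated and proved in
section~\ref{sec:results} and summarized in section~\ref{sec:summary}.

\section{Neutral Higgs Mixing with Explicit CP Violation}
\label{sec:mixing}

Consider $N\ge2$ real neutral fields $\varphi_k$ with the Yukawa interactions
\begin{equation}
\mathcal{L}=-\sum_{k}\varphi_k\,\bar\psi\left[(G_\psi)_{kS}
 +i\gamma_5\,(G_\psi)_{kP}\right]\psi ,\qquad \psi=\mu,\tau,t .
\end{equation}
Each $G_\psi$ is a real $N\times2$ matrix, which we take to have rank two. The
propagator has the Weisskopf--Wigner form \cite{CKLZ}
\begin{equation}
\Delta(s)=(s-\cH)^{-1},\qquad \cH=M-i\Gamma ,
\label{eq:prop}
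\end{equation}
where $M$ and $\Gamma$ are constant real symmetric matrices of dimension mass
squared and $\Gamma$ is positive definite. We do not assume that $\cH$ can be
diagonalized. The sum of Breit--Wigner terms used in Ref.~\cite{ACL} is the
special case $N=3$, $[M,\Gamma]=0$.

In the MSSM we order the fields as $(\phi_1,a,\phi_2)$, with $a$ the CP--odd
one. With the tree--level couplings,
\begin{equation}
G_{\ell}=\frac{h_\ell}{\sqrt2}
 \begin{pmatrix}1&0\\0&-s_\beta\\0&0\end{pmatrix}\quad(\ell=\mu,\tau),\qquad
G_{t}=\frac{h_t}{\sqrt2}
 \begin{pmatrix}0&0\\0&-c_\beta\\1&0\end{pmatrix},
\label{eq:mssm}
\end{equation}
where $h_\ell$, $h_t$, $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$ are
positive. The CP--violating entries of the mass matrix are $\cH_{12}$ and
$\cH_{23}$. The entry $\cH_{13}$ equals $-(m_A^2+m_Z^2)s_\beta c_\beta$ at tree
level, and we assume that it is nonzero.

We call the couplings \emph{lepton universal} if $G_\tau=r\,G_\mu$ with $r>0$.
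This holds at tree level, with $r=m_\tau/m_\mu$, whenever one doublet gives mass
to all charged leptons, as in the MSSM and its singlet extensions.

As in Ref.~\cite{ACL}, we neglect the muon mass except in $G_\mu$, and we keep
only those radiative corrections that can be absorbed in $\cH$ and $G_\psi$.
``Exact'' below means exact within this framework.

\section{Fermion Pair Production with Unpolarized Beams}
\label{sec:production}

\subsection{Production amplitudes}

Up to an overall sign, Higgs exchange contributes
\begin{equation}
\mathcal{M}_S=\sum_{a,b=S,P}F_{ab}(s)\,
 [\bar v_\mu\Lambda_a u_\mu]\,[\bar u_f\Lambda_b v_f],\qquad
F(s)=G_\mu^T\,\Delta(s)\,G_f ,
\label{eq:F}
\end{equation}
with $\Lambda_S=1$ and $\Lambda_P=i\gamma_5$. The complex $2\times2$ matrix $F$
contains everything that this process can reveal about the Higgs sector, for
any beam polarization. CP acts as
\begin{equation}
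F\to JFJ,\qquad J=\diag(1,-1),
\end{equation}
so the amplitude conserves CP if and only if $F_{SP}=F_{PS}=0$.

Let $\hat n$ be the direction of $f$ in the c.m.\ frame, $\Theta$ its angle to
the $\mu^-$ beam, and $\beta_f=(1-4m_f^2/s)^{1/2}$. In terms of the rest--frame
spinors $\xi$ and $\bar\xi$ of $f$ and $\bar f$, with
$\zeta=-i\sigma_2\bar\xi^*$,
\begin{equation}
\bar u_f v_f=-\sqrt s\,\beta_f\;\xi^\dagger(\vec\sigma\cdot\hat n)\zeta,\qquad
\bar u_f\,i\gamma_5 v_f=i\sqrt s\;\xi^\dagger\zeta .
\end{equation}
The scalar bilinear thus creates the spin triplet $|1,0\rangle$, quantized
along $\hat n$, with amplitude $-\sqrt{2s}\,\beta_f$. The pseudoscalar one
creates the singlet $|0,0\rangle$ with amplitude $i\sqrt{2s}$.

On the muon side, the same two bilinears annihilate the states $|1,0\rangle$ and
$|0,0\rangle$ quantized along the beam, with amplitudes of modulus $\sqrt{2s}$.
The $\gamma$ and $Z$ currents annihilate only $|1,\pm1\rangle$. An unpolarized
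initial state is an incoherent mixture of these four states with weights $1/4$.
The unnormalized $f\bar f$ spin density matrix is therefore
\begin{equation}
\rho=\rho_V+s^2\sum_{a=S,P}|\psi_a\rangle\langle\psi_a| ,\qquad
|\psi_a\rangle=-\beta_fF_{aS}|1,0\rangle+iF_{aP}|0,0\rangle ,
\label{eq:rho}
\end{equation}
where $\rho_V$ is the pure $\gamma/Z$ term. The Higgs sector enters only through
\begin{equation}
R(s)=F(s)^\dagger F(s).
\end{equation}

\subsection{Final spin correlations}

Take the third axis along $\hat n$, and let $\sigma_i$ and $\bar\sigma_i$ act on
the spins of $f$ and $\bar f$. Define
\begin{align}
O_0&=\tfrac12(1-\sigma_3\bar\sigma_3), &
O_L&=\tfrac12(\sigma_3-\bar\sigma_3),\nonumber\\
O_\perp&=\tfrac12(\sigma_1\bar\sigma_2-\sigma_2\bar\sigma_1), &
O_\parallel&=\tfrac12(\sigma_1\bar\sigma_1+\sigma_2\bar\sigma_2).
\end{align}
These operators annihilate $|1,\pm1\rangle$. In the basis
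$(|1,0\rangle,|0,0\rangle)$, $O_0$ is the unit matrix and $O_L$, $O_\perp$,
$O_\parallel$ are the first, second and third Pauli matrices.

A spin--1 exchange from projection $\pm1$ along the beam to projection $0$ along
$\hat n$ has an amplitude proportional to $\sin\Theta$. Hence
$\tr(\rho_VO_i)\propto\sin^2\Theta$, whatever the vector couplings are. The
weight $w=\frac32(5\cos^2\Theta-1)$ has angular average one, while
$w\sin^2\Theta$ has angular average zero. The weighted cross sections
\begin{equation}
X_i=\frac{N_C\,\beta_f}{64\pi^2 s}\int d\Omega\;w\;\tr(\rho\,O_i),
\end{equation}
with $N_C$ the color factor, thus contain no $\gamma/Z$ term. With
$\mathcal N=N_C\beta_f s/16\pi$, Eq.~(\ref{eq:rho}) gives
\begin{align}
X_0[++]&=\mathcal N\,(\beta_f^2R_{SS}+R_{PP}), &
X_L[--]&=2\mathcal N\beta_f\,\im R_{SP},\nonumber\\
X_\parallel[++]&=\mathcal N\,(\beta_f^2R_{SS}-R_{PP}), &
X_\perp[-+]&=-2\mathcal N\beta_f\,\re R_{SP}.
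\label{eq:X}
\end{align}
The brackets show the CP and CP$\tilde{\rm T}$ parities, where $\tilde{\rm T}$ is
naive time reversal. Measuring the four $X_i$ is equivalent to measuring $R$.

The spin averages follow from the decays in the usual way. If a decay direction
$\hat q$ has analyzing power $\kappa$, then
$\langle\sigma_i\rangle=3\langle\hat q_i\rangle/\kappa$ and
$\langle\sigma_i\bar\sigma_j\rangle
=9\langle\hat q_i\hat{\bar q}_j\rangle/(\kappa\bar\kappa)$.
The observables $X_0$ and $X_L$ correspond to $C_3$ and $D_1$ of
Ref.~\cite{ACL}. All four have counterparts in $b\bar b\to\tau^+\tau^-$
\cite{ELP}.

\subsection{Analytic properties of the Higgs--boson propagators}
\label{sec:analytic}

At each energy, $R$ fixes $F$ only up to a unitary matrix on the left. Two facts
restrict the energy dependence of this matrix.

\medskip\noindent{\bf (a) Positivity.}
For $\im z\ge0$ the matrix $z-\cH$ is invertible, because its imaginary part
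$\im z+\Gamma$ is positive definite. Put $\Phi=G_\mu^T\Delta G_\mu$. For a
nonzero $x\in\mathbb C^2$ the vector $y=\Delta(z)G_\mu x$ is nonzero, and
\begin{equation}
\im[x^\dagger\Phi(z)x]=\im[y^\dagger(z-\cH)^\dagger y]
=-y^\dagger(\im z+\Gamma)\,y<0 .
\end{equation}
Hence $\det\Phi$, $\Phi_{SS}$ and $\Phi_{PP}$ have no zeros in $\im z\ge0$.

\medskip\noindent{\bf (b) Uniqueness of the spectral factor \cite{Factor}.}
Let $F$ and $F'$ be rational matrices that are regular and invertible in
$\im z\ge0$. If $F^\dagger F=F'^\dagger F'$ on the real axis, then $F'=UF$ with
a \emph{constant} unitary $U$.

To see this, note that $U=F'F^{-1}$ is regular and invertible in $\im z\ge0$ and
unitary on the real axis. The identity $U(z)=[U(z^*)^\dagger]^{-1}$ then holds
for all $z$, and it excludes poles in the lower half--plane. So $U$ is a
polynomial. It is bounded on the real axis and is therefore constant.

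\section{Reconstruction of the Higgs Sector}
\label{sec:results}

\subsection{Two heavy Higgs bosons}
\label{sec:two}

Near the heavy resonances the system reduces to $N=2$ \cite{CKLZ}. The matrices
$G_\mu$ and $G_f$ are then invertible and otherwise arbitrary, so CP may be
violated in the mixing and in both vertices. The fermion may be $t$ or $\tau$.

\medskip\noindent{\bf Result I.} {\it
\begin{enumerate}
\item[(i)] $R^{-1}(s)=s^2Q-sQ_1+Q_0$ with constant Hermitian matrices, where $Q$
is real and positive definite. Any three distinct energies therefore determine
$R(s)$.
\item[(ii)] Let $z_1,z_2$ be the roots of $\det R^{-1}(z)$ in the lower
half--plane. They are the complex poles, and
\begin{equation}
F(s)=O\,Q^{-1/2}(s-L)^{-1},\qquad
L=(z_1z_2\,Q-Q_0)\left[(z_1+z_2)\,Q-Q_1\right]^{-1},
\label{eq:inverse}
\end{equation}
with a constant $O\in O(2)$. No unpolarized observable of this mode depends
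on $O$.
\item[(iii)] $X_L=X_\perp=0$ at three energies if and only if $O^TF(s)$ is
diagonal for some constant $O\in O(2)$.
\item[(iv)] Two given energies do not in general determine $F$ up to $O$.
\end{enumerate}}

Define $L=G_f^{-1}\cH G_f$ and the real matrix $B=(G_\mu^TG_f)^{-1}$.
Equation~(\ref{eq:F}) becomes $F^{-1}=(s-L)B$, so that
\begin{equation}
R^{-1}=(s-L)\,Q\,(s-L^\dagger),\qquad Q=BB^T .
\label{eq:quad}
\end{equation}
This proves (i), with $Q_1=LQ+QL^\dagger$ and $Q_0=LQL^\dagger$.

The roots of $\det R^{-1}$ are the eigenvalues of $\cH$, which lie in the lower
half--plane, and their complex conjugates. Substituting $Q_1$ and $Q_0$ shows
that $L^2Q-LQ_1+Q_0=0$. The Cayley--Hamilton relation $L^2=(z_1+z_2)L-z_1z_2$
makes this equation linear:
\begin{equation}
L\left[(z_1+z_2)Q-Q_1\right]=z_1z_2\,Q-Q_0 .
\end{equation}
The bracket is invertible, because its anti--Hermitian part is
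$-i(\tr\Gamma)Q$. The polar decomposition $B=Q^{1/2}O^T$ then gives
Eq.~(\ref{eq:inverse}). Replacing $G_\mu$ by $G_\mu O'$ with $O'\in O(2)$ changes
$O$ at will and leaves $R$ unchanged. This proves (ii).

If $R$ is diagonal at three energies, then $Q$, $Q_1$ and $Q_0$ are diagonal. By
Eq.~(\ref{eq:inverse}) so are $L$ and $O^TF$. The converse is immediate, which
proves (iii). The only CP violation that escapes this test is a chiral phase of
the muon coupling common to both states.

Before proving (iv) we recover the Lagrangian parameters. A rotation of the
Higgs fields brings $G_f$ to the form $Y^{1/2}$, with $Y=G_f^TG_f$. In this basis
\begin{equation}
\cH=Y^{1/2}LY^{-1/2},\qquad G_f=Y^{1/2},\qquad G_\mu=Y^{-1/2}Q^{-1/2}O^T .
\label{eq:param}
\end{equation}
Write $[M,\Gamma]=c\,\epsilon$, where $\epsilon=i\sigma_2$. The identity
$G_f^{-1}\epsilon\,G_f=\epsilon Y/\det G_f$ gives
\begin{equation}
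\epsilon\,[\re L,\im L]=\frac{c}{\det G_f}\;Y ,
\label{eq:Y}
\end{equation}
with real and imaginary parts taken entry by entry. There are two cases.
\begin{itemize}
\item For $c\neq0$, Eq.~(\ref{eq:Y}) fixes $Y$ up to scale, and so fixes $\cH$
completely. The scale corresponds to $G_f\to\lambda G_f$,
$G_\mu\to G_\mu/\lambda$. This does not change $F$, so polarized beams cannot
fix it either.
\item For $c=0$ we go to the mass basis, where $G_fL=\diag(z_1,z_2)\,G_f$. If
$z_1\ne z_2$, the left eigenvectors of $L$ give the ratio of the pseudoscalar to
the scalar coupling of each mass eigenstate. If $z_1=z_2$, then $\cH$ is a
multiple of the unit matrix and no mass basis is singled out.
\end{itemize}

Now start from a model with $c\ne0$, change $L$ slightly to any complex matrix,
and change $Q$ slightly to any real symmetric matrix. Define $Y$ by
Eq.~(\ref{eq:Y}) with the old prefactor. The matrix $\epsilon Z$ is symmetric
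whenever $\tr Z=0$, and $\tr([Z_1,Z_2]Z_i)=0$ for $i=1,2$. Hence $Y$ and $YL$
are symmetric. Equation~(\ref{eq:param}) therefore defines a symmetric $\cH$,
and $Y$ and $\Gamma$ stay positive definite by continuity. The physical pairs
$(L,Q)$ thus contain an open subset of $\mathbb R^{11}$, and different pairs
give inequivalent amplitudes. Two energies provide eight real numbers. No
continuous map from an open subset of $\mathbb R^{11}$ to $\mathbb R^8$ is
injective, which proves (iv).

Three energies provide twelve numbers, so the reality of $Q$ tests the
two--state hypothesis. The reconstruction of $L$ also stays regular when the
resonances merge. It uses only $z_1+z_2$ and $z_1z_2$, which are smooth
functions of the data even at $z_1=z_2$, since these two roots are separated
from the other two by the real axis.

As an example, take maximal mixing, $\cH=m^2-i\gamma+\delta\sigma_1$, with unit
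coupling matrices. In the shifted variable $x=s-m^2$,
\begin{equation}
R^{-1}=x^2-2x\delta\,\sigma_1+\gamma^2+\delta^2 .
\label{eq:example}
\end{equation}
The roots are $\pm\delta-i\gamma$, and Eq.~(\ref{eq:inverse}) returns
$(\gamma^2+\delta^2)(\delta\sigma_1+i\gamma)^{-1}=\delta\sigma_1-i\gamma$, as it
should. Here $X_L$ vanishes identically. For $\beta_f\to1$, $X_0$ equals that of
the CP--conserving model with $\sigma_1$ replaced by $\sigma_3$. The line shape
and the helicity asymmetry alone therefore cannot distinguish maximal mixing
from none, and the transverse correlations are essential.

\subsection{The lightest Higgs boson and further states}

We now drop the two--state approximation.

\subsubsection{Tau pairs}

{\bf Result II.} {\it Let $f=\tau$ and let the couplings be lepton universal.
\begin{enumerate}
\item[(i)] Two models with at most $N$ Higgs bosons that give the same $X_i$ at
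$4N-5$ distinct energies have the same $F(s)$.
\item[(ii)] The amplitude conserves CP if and only if $X_L=X_\perp=0$ at $4N-5$
energies.
\item[(iii)] In the MSSM, seven energies determine $\tan\beta$ and all six
complex entries of $\cH$, up to a common sign of $\cH_{13}$ and $\cH_{23}$.
\end{enumerate}}

Rotate the fields so that only the first two couple to leptons, through an
invertible $2\times2$ matrix $g$. Let $\cH_a$ and $\cH_b$ be the diagonal blocks
of $\cH$, of sizes $2$ and $N-2$, and let $h$ be the off--diagonal block. Block
inversion gives
\begin{equation}
r\,F^{-1}=g^{-1}\left[s-\cH_a-h\,(s-\cH_b)^{-1}h^T\right](g^T)^{-1}.
\label{eq:schur}
\end{equation}
Thus $F^{-1}=P/p$, where $P$ is a matrix polynomial of degree $N-1$ and
$p=\det(s-\cH_b)$ has degree $N-2$ and no real zeros. For two models and real
$s$, the numerator of $R^{-1}-R'^{-1}$ is
\begin{equation}
|p'|^2PP^\dagger-|p|^2P'P'^\dagger ,
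\end{equation}
a polynomial of degree at most $4N-6$. If it vanishes at $4N-5$ points, then
$R=R'$ on the whole real axis.

Since $F=r\Phi$, properties (a) and (b) give $F'=UF$ with a constant unitary $U$.
As $s\to\infty$, $sF$ tends to the positive definite matrix
$W=r\,G_\mu^TG_\mu$, so $W'=UW$. Then $W'^2=W'^\dagger W'=W^2$. Positive square
roots are unique, so $W'=W$ and $U=1$. This proves (i).

For (ii), apply (i) to the given model and to its CP image $G_\ell\to G_\ell J$,
which has the amplitude $JFJ$ and the matrix $JRJ$. Their observables agree
exactly where $R_{SP}=0$. So $R_{SP}=0$ at $4N-5$ energies implies $F=JFJ$. The
converse is immediate.

In the MSSM, $g=h_\mu\diag(1,-s_\beta)/\sqrt2$ and $r=m_\tau/m_\mu$. The term of
Eq.~(\ref{eq:schur}) linear in $s$ gives $g$, and the constant term gives
$\cH_a$. The pole gives $\cH_b=\cH_{33}$. Its residue gives $hh^T$, and hence
the nonzero vector $h=(\cH_{13},\cH_{23})^T$ up to sign. This proves (iii).

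Since the vector amplitudes are known, part (i) implies that the unpolarized
scan \emph{predicts all twenty polarization observables} of Ref.~\cite{ACL} in
the $\tau$ mode.

\subsubsection{Top pairs}

The top quark and the muon couple to different doublets, so property (a) does
not apply to their amplitude. In the MSSM another identity replaces it.

\medskip\noindent{\bf Result III.} {\it Let $f=t$, with the couplings
(\ref{eq:mssm}) and all three Higgs bosons retained. Five distinct energies
determine $F$ up to $F\to\diag(e^{i\theta},1)F$ with constant $\theta$. Moreover,
$\cH_{12}=\cH_{23}=0$ if and only if $X_L=X_\perp=0$ at five energies.}

\medskip
With $y=h_\mu h_t/2$ we have
\begin{equation}
F=y\begin{pmatrix}\Delta_{13}&-c_\beta\Delta_{12}\\
 -s_\beta\Delta_{23}&s_\beta c_\beta\Delta_{22}\end{pmatrix},\qquad
\det F=\frac{y^2s_\beta c_\beta\,\cH_{13}}{\det(s-\cH)} .
\end{equation}
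The second relation follows from the cofactor formula
$\Delta_{12}\Delta_{23}-\Delta_{13}\Delta_{22}=(\Delta^{-1})_{13}\det\Delta$.
Thus $\det F$ has no finite zeros, and $F^{-1}$ is a polynomial of degree at most
two. The matrix $R^{-1}$ then has degree at most four and is fixed by five
energies. Property (b) gives $F'=UF$ for two models with the same data. In each
model $sF$ tends to a positive multiple of $\diag(0,1)$, which forces
$U=\diag(e^{i\theta},1)$.

Reversing the signs of $\cH_{12}$ and $\cH_{23}$ turns $F$ into $JFJ$. If
$R_{SP}$ vanishes at five energies, it follows that $JFJ=\diag(e^{i\theta},1)F$.
The second row gives $F_{PS}=0$. Then $F_{SS}\neq0$, because $\det F\ne0$, and
the first row gives $e^{i\theta}=1$ and $F_{SP}=0$. Hence
$\Delta_{12}=\Delta_{23}=0$, and the same entries of $\Delta^{-1}=s-\cH$ vanish.
The converse is immediate.

\subsubsection{Energy--dependent self--energies}

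Uniqueness in the $\tau$ mode does not depend on a constant mass matrix. It also
follows from a K\"all\'en--Lehmann representation.

\medskip\noindent{\bf Result IV.} {\it Consider the amplitudes
\begin{equation}
F(z)=\int_{s_0}^\infty\frac{d\varrho(t)}{z-t},
\label{eq:KL}
\end{equation}
where $s_0\geq0$ and $\varrho$ is a real symmetric positive semidefinite matrix
measure with $\int d\varrho/(1+t)$ finite and positive definite. Within this
class, $R(s)=F(s+i0)^\dagger F(s+i0)$ for almost all $s>s_0$ determines $F$. In
particular, $F$ is diagonal if and only if $R$ is diagonal almost everywhere.}

\medskip
We use two theorems on the Hardy classes $H^p$ of the disc \cite{Duren}. First,
an analytic function with positive real part lies in $H^p$ for every $p<1$.
Second, a function in some $H^p$ whose boundary values have modulus at most one
is bounded by one.

The substitution $z=s_0-k^2$ maps the half--plane $\re k>0$, which is
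conformally a disc, onto the cut plane. The matrix
\begin{equation}
Z(k)=-kF=\int\frac{d\varrho(t)}{k+(t-s_0)/k}
\end{equation}
has a positive definite Hermitian part, and therefore so does $Z^{-1}$. The
entries of $Z$ are linear combinations of functions $x^\dagger Zx$, so they lie
in $H^p$ for $p<1$. The same holds for $Z^{-1}$.

For two amplitudes with the same $R$, H\"older's inequality places the entries of
$U=Z'Z^{-1}$ and of $U^{-1}$ in $H^p$ for $p<1/2$. The boundary values of $U$ are
unitary on the upper rim of the cut, and on the lower rim by complex
conjugation. The second theorem, applied to matrix elements between unit vectors,
gives $\|U\|\le1$ and $\|U^{-1}\|\le1$ throughout the half--plane. So $U$ is
unitary there. Then $U^\dagger=U^{-1}$ is both analytic and antianalytic, and $U$
is constant. For real $k$ both $Z$ and $Z'$ are positive definite, so $U=1$ as in
Result~II. The CP statement follows by taking $F'=JFJ$.

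\subsection{A sum rule for the CP--odd correlations}

The two CP--odd observables combine into the asymmetry
\begin{equation}
\mathcal A^2(s)=\frac{X_L^2+X_\perp^2}{X_0^2-X_\parallel^2}
=\frac{|R_{SP}|^2}{R_{SS}R_{PP}},
\end{equation}
from which the luminosity and $\beta_f$ cancel. We return to the propagator
(\ref{eq:prop}), and use the last expression to define $\mathcal A$ for all
real $s$.

\medskip\noindent{\bf Result V.} {\it Let $G_\mu^TG_\mu$ be diagonal, and let
$G_f=G_\mu C$ with $C$ diagonal. For any $N$ and any $\cH$,
\begin{equation}
-\int_{-\infty}^{\infty}\!ds\,\ln(1-\mathcal A^2)
=\int_{-\infty}^{\infty}\!ds\left[
 \ln\left(1+\left|\frac{F_{PS}}{F_{SS}}\right|^2\right)
+\ln\left(1+\left|\frac{F_{SP}}{F_{PP}}\right|^2\right)\right].
\label{eq:sum}
\end{equation}}

The hypotheses hold for the $\tau$ mode of the MSSM and its singlet extensions,
and for the top mode in the two--state decoupling limit. The identity is the
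analogue, for scattering amplitudes, of Geweke's decomposition of the linear
dependence between two time series \cite{Geweke}.

To prove it, use $\det R=|\det F|^2$ to write
\begin{equation}
1-\mathcal A^2=\frac{|q|^2}
{(1+|F_{PS}/F_{SS}|^2)(1+|F_{SP}/F_{PP}|^2)},\qquad
q=\frac{\det\Phi}{\Phi_{SS}\Phi_{PP}} .
\end{equation}
By property (a), $q$ has neither zeros nor poles in $\im z\ge0$. The diagonal
entries of $\Phi$ fall like $1/z$, and the off--diagonal ones at least like
$1/z^2$. Hence $\ln q$ has an analytic branch in the upper half--plane that is
$O(z^{-2})$. Closing the contour gives $\int ds\,\ln|q|=0$, which is
Eq.~(\ref{eq:sum}).

For the $H/A$ system in the decoupling limit, $G_\mu\propto\diag(1,\pm1)$. The
two ratios in Eq.~(\ref{eq:sum}) then have the moduli $|\cH_{HA}|/|s-\cH_{AA}|$
and $|\cH_{HA}|/|s-\cH_{HH}|$. Using
$\int dx\,\ln[1+b^2/(x^2+a^2)]=2\pi(\sqrt{a^2+b^2}-a)$ for $a>0$, we obtain
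\begin{equation}
I\equiv-\int\frac{ds}{2\pi}\ln(1-\mathcal A^2)
=\sqrt{\Gamma_{HH}^2+|\cH_{HA}|^2}+\sqrt{\Gamma_{AA}^2+|\cH_{HA}|^2}
-\tr\Gamma .
\label{eq:I}
\end{equation}
This is independent of the diagonal mass splitting $M_{HH}-M_{AA}$. With
$T=I+\tr\Gamma$, solving for the mixing gives
\begin{equation}
|\cH_{HA}|^2=\frac{[T^2-(\tr\Gamma)^2]\,[T^2-(\Gamma_{HH}-\Gamma_{AA})^2]}{4T^2}.
\end{equation}
Since $|\Gamma_{HH}-\Gamma_{AA}|<\tr\Gamma$, it follows that
\begin{equation}
\frac{I\,(I+2\,\tr\Gamma)}{2\,(I+\tr\Gamma)}\;\le\;|\cH_{HA}|\;\le\;
\frac12\sqrt{I\,(I+2\,\tr\Gamma)} ,
\end{equation}
with equality on the right for equal diagonal widths. Here
$\tr\Gamma=-\im(z_1+z_2)$ is fixed by the poles. The integrand of $I$ is
nonnegative and the left side increases with $I$, so even a partial scan bounds
the mixing from below.

The asymmetry can be large. In the example (\ref{eq:example}) its maximum is
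$|\delta|/\sqrt{\delta^2+\gamma^2}$. This equals $1/\sqrt2$ at $|\delta|=\gamma$,
where the mass splitting equals the width.

\subsection{Beam effects and range of validity}

{\bf (i) One polarized beam.}
The matrix $O$ of Result~I and the phase $\theta$ of Result~III can be fixed by
polarizing the $\mu^-$ beam alone, transversely, with degree $P_T$ and azimuth
$\alpha$. In the notation $\langle\sigma\bar\sigma;\lambda\bar\lambda\rangle$ of
Ref.~\cite{ACL}, scalar helicity amplitudes require $\sigma=\bar\sigma$ and
$\lambda=\bar\lambda$, while vector ones require $\sigma=-\bar\sigma$. In the
element of $\rho$ between the helicities $(\lambda,\lambda)$ and
$(-\lambda,\lambda)$, the coefficient of $e^{-i\sigma\alpha}$ is therefore the
single product
\begin{equation}
\tfrac14P_T\,\langle\sigma\sigma;\lambda\lambda\rangle_S\,
\langle-\sigma,\sigma;-\lambda,\lambda\rangle_V^* .
\end{equation}
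The vector factor is known, is proportional to $\sigma\lambda+\cos\Theta$, and
carries no factor $m_f/\sqrt s$. All four scalar amplitudes are thus measured
linearly. Such one--beam terms are known \cite{GLOS,QPT}, and we mention them
only because they remove the remaining ambiguities.

\medskip\noindent{\bf (ii) Beam energy spread.}
Suppose that $R$ is convoluted in $s$ with a known, fixed probability
distribution. For the propagator (\ref{eq:prop}), the Fourier transform of $R$ is,
on each half--line, a finite sum of exponentials times polynomials. The
convolution multiplies it by a characteristic function, which is nonzero near the
origin. The complete smeared curve thus fixes the transform near the origin, and
everywhere by analyticity. Uniqueness survives the smearing, although the finite
counts of energies refer to the unsmeared $R$.

\medskip\noindent{\bf (iii) Limitations.}
These results establish what exact data determine. They do not give the required
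luminosity, and the $\gamma/Z$ events removed by $w$ still add to the statistical
error. For $N>2$ we claim no bound on error amplification, and a constant $\cH$
is an idealization for widely separated states. Result~IV avoids that
idealization, but it needs the whole cut. It therefore neglects thresholds below
$4m_\tau^2$, and it assumes spectral positivity, which off--shell gauge--boson
loops can violate. Flavor--dependent slepton corrections can break lepton
universality, in which case Result~I still applies.

\section{Summary and Conclusion}
\label{sec:summary}

We have solved the inverse problem for Higgs exchange in
$\mu^+\mu^-\to f\bar f$ with unpolarized beams, including absorptive mixing. The
four observables (\ref{eq:X}) determine the amplitude as follows.

\begin{center}
\begin{tabular}{llcl}
\hline
Higgs sector & Mode & Energies & Left undetermined in $F$\\
\hline
Two states, general couplings & $t$, $\tau$ & 3 (minimal) & constant $O(2)$ matrix\\
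MSSM, three states & $t$ & 5 & one constant phase\\
$N$ states, lepton universal & $\tau$ & $4N-5$ & nothing\\
Spectral form (\ref{eq:KL}) & $\tau$ & whole cut & nothing\\
\hline
\end{tabular}
\end{center}

\noindent
In the last three cases, the vanishing of $X_L$ and $X_\perp$ is necessary and
sufficient for CP conservation of the amplitude. For two states the inversion is
explicit and remains regular for coinciding poles. In the decoupling limit the
sum rule (\ref{eq:I}) measures the $H/A$ mixing directly.

The complete determination of the CP property, proposed in Ref.~\cite{ACL} for
two polarized beams, can therefore be achieved in principle with unpolarized
beams, an energy scan and a spin analysis of the final fermions.

\end{document}
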